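\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{exm}[lemma]{Example}
\newenvironment{exam}{\begin{exm}\rm}{\end{exm}}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1}\hspace{7pt}}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\RRe}{\operatorname{Re}}
\newcommand{\IIm}{\operatorname{Im}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hs}{H^1_\sigma(\Omega)}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\Large\bf Absorbing boundary conditions on rough domains}
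\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\Omega \subset \R^d$ be a bounded domain about which we only know that its
boundary has finite $(d-1)$-dimensional Hausdorff measure.
We prove that the solution operator of the interior impedance problem for the
Helmholtz equation grows at most like $k^\alpha$ in the wavenumber $k$, where
$\alpha = \max(\frac{d-1}{2}, d-2)$.
This exponent is optimal in every dimension.
It follows that on each such domain the energy of regular solutions of the wave
equation with a damped Robin boundary decays like $t^{-2/\alpha}$, and this rate is
optimal too.
In particular, damping on the entire boundary need not give exponential decay, even
for a rectifiable Jordan domain whose boundary is H\"older continuous of every order
less than one.
\end{abstract}

\section{Introduction}

Fix $d \geq 2$ and a bounded domain $\Omega \subset \R^d$.
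Write $\Gamma = \partial\Omega$ and let $\sigma$ be the restriction to $\Gamma$ of the
$(d-1)$-dimensional Hausdorff measure.
Our only hypothesis is that $\sigma(\Gamma) < \infty$.
Given $\beta \geq 0$, we study the wave equation with an absorbing boundary,
\begin{equation} \label{ewave}
\partial_t^2 u = \Delta u \mbox{ in } \Omega, \qquad
\partial_\nu u + \beta u + \partial_t u = 0 \mbox{ on } \Gamma ,
\end{equation}
and its time-harmonic version, the {\bf interior impedance problem}
\begin{equation} \label{eimp}
-\Delta u - k^2 u = f \mbox{ in } \Omega, \qquad
\partial_\nu u + (\beta - i k) u = g \mbox{ on } \Gamma .
\end{equation}
If $\Omega$ is smooth or strictly star-shaped, then the energy in (\ref{ewave}) decays
exponentially and (\ref{eimp}) is stable uniformly in $k \geq 1$.
How much of this remains when no regularity and no geometric condition is imposed?
We answer this question by determining the exact worst-case power of $k$.

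Both problems have a meaning in this generality.
Put $\cD = H^1(\Omega) \cap C(\overline\Omega)$ and let $\widetilde H^1(\Omega)$ be
its closure in $H^1(\Omega)$.
As in \cite{AE}, one calls $\varphi \in L_2(\Gamma)$ a {\bf trace} of $u$ if some
sequence $(u_n)$ in $\cD$ satisfies $u_n \to u$ in $H^1(\Omega)$ and
$u_n|_\Gamma \to \varphi$ in $L_2(\Gamma)$.
The functions that possess a trace form a Hilbert space $\Hs$, and each of them has a
distinguished trace $\Tr u$ (see Section~\ref{S3}).
For $k > 0$ and $u,v \in \Hs$ set
\[
\fa_k(u,v) = (\nabla u, \nabla v) - k^2 (u,v) + (\beta - ik) (\Tr u, \Tr v)_\Gamma ,
\qquad
\|u\|_{1,k}^2 = \|\nabla u\|^2 + k^2 \|u\|^2 .
\]
By a {\bf solution} of (\ref{eimp}) we mean a $u \in \Hs$ such that
\begin{equation} \label{eweak}
\fa_k(u,v) = (f,v) + (g, \Tr v)_\Gamma \quad \mbox{for all } v \in \Hs .
\end{equation}
On a Lipschitz domain this is the usual weak formulation.
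We measure stability by
\[
C(k) = \sup \{ \|u\|_{1,k} : u \mbox{ solves (\ref{eimp}) with } \|f\| \leq 1
\mbox{ and } g = 0 \} .
\]
The results fall into three parts, all governed by the exponent
\[
\alpha = \max \Big( \frac{d-1}{2}, \, d-2 \Big) .
\]
Thus $\alpha = \frac12$ in the plane and $\alpha = d-2$ if $d \geq 3$.

\paragraph*{A. A universal bound.}
The shape of $\Omega$ enters only through its size and the measure of its boundary.

\begin{thm} \label{tA}
Suppose that $\Omega \subset B(0,R)$ and $\sigma(\Gamma) \leq S$.
For all $k \geq 1$, $f \in L_2(\Omega)$ and $g \in L_2(\Gamma)$, the problem
{\rm (\ref{eimp})} has a unique solution $u$, and
\[
\|u\|_{1,k} \leq c \, \big( k^\alpha \|f\| + k^{\alpha/2} \|g\|_\Gamma \big) ,
\]
where $c$ depends only on $d$, $\beta$, $R$ and $S$.
\end{thm}

\paragraph*{B. Optimality.}
The bound $C(k) = O(k^\alpha)$ cannot be improved by any prescribed factor that tends
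to zero, however slowly.

\begin{thm} \label{tB}
Let $\omega \colon [1,\infty) \to (0,\infty)$ satisfy $\lim_{k \to \infty} \omega(k) = 0$.
Then there is a bounded domain $\Omega \subset \R^d$ with $\sigma(\Gamma) < \infty$
such that
\[
\limsup_{k \to \infty} \frac{C(k)}{\omega(k) \, k^\alpha} = \infty
\]
for all $\beta \geq 0$.
If $d \leq 3$, one can arrange that the boundary is of class $C^{0,\tau}$ for every
$\tau \in (0,1)$ and is locally Lipschitz away from two points.
\end{thm}

The reason is that a finely folded piece of boundary acts like a very large damping
coefficient. Such a piece reflects waves instead of absorbing them.

\paragraph*{C. Decay of the energy.}
In Section~\ref{S5} we associate with (\ref{ewave}) a contraction semigroup $T$ with
generator $A$. The square of the norm in its state space $\cH$ is the energy
\[
\|\partial_t u\|^2 + \|\nabla u\|^2 + \beta \|\Tr u\|_\Gamma^2 .
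\]
Regular solutions decay either at the universal rate or at no uniform rate at all.

\begin{thm} \label{tC}
One has $\lim_{t \to \infty} T_t x = 0$ for all $x \in \cH$.
Moreover, these conditions are equivalent.
\begin{itemize}
\item[{\rm (i)}] $\lim_{t \to \infty} \|T_t (I-A)^{-1}\| = 0$.
\item[{\rm (ii)}] $\|T_t (I-A)^{-1}\| = O(t^{-1/\alpha})$ as $t \to \infty$.
\item[{\rm (iii)}] Either $\beta > 0$, or each function in $\widetilde H^1(\Omega)$
possesses a trace.
\end{itemize}
\end{thm}

So if $\beta > 0$ and the initial data lie in $D(A)$, then the energy is $O(t^{-4})$
in the plane and $O(t^{-2})$ in space, whatever the domain.

\begin{thm} \label{tD}
Let $s > 1/\alpha$, and suppose that $\beta > 0$ or $d = 2$.
Then there is a bounded domain with $\sigma(\Gamma) < \infty$ for which the conditions
of Theorem~{\rm \ref{tC}} hold, but $\|T_t (I-A)^{-1}\|$ is not $O(t^{-s})$.
If $d \leq 3$, its boundary can be taken as regular as in Theorem~{\rm \ref{tB}}.
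\end{thm}

\medskip

Boundary stabilization has mostly been treated by multipliers, see \cite{KZ}, or, on
smooth domains, by propagation of singularities \cite{BLR}.
The bound $C(k) = O(1)$ is proved in \cite{Mel} and \cite{CF} under star-shapedness
and in \cite{BSW} for all smooth domains.
The work closest to ours concerns Lipschitz domains with $d \in \{2,3\}$.
There Esterhazy and Melenk \cite{EM} obtained $C(k) = O(k^{5/2})$.
Spence \cite{Spe} improved this to $O(k)$, and to $O(k^{3/4})$ for piecewise smooth
boundaries.
Like these authors we use a fundamental solution, but their mapping properties of layer
potentials are not available to us.
For $d = 3$, Theorem~\ref{tA} removes all regularity from Spence's Lipschitz estimate,
and for $d = 2$ it also lowers his exponents.
Outside the Lipschitz class, well-posedness of impedance problems has been studied on
uniform domains \cite{HRT}, but we know of no earlier bound in terms of $k$ for
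arbitrary domains.
Our examples are not Lipschitz, and we make no claim about the best exponent within
that class.

The functional setting comes from the theory of Robin problems on arbitrary open sets
\cite{Maz} \cite{Dan} \cite{AW}.
From Arendt and ter Elst \cite{AE} we need the space $\Hs$, the weak normal derivative
and a criterion for the existence of traces.
That an oscillating boundary changes the effective Robin coefficient is known from
\cite{DD}.

Section~\ref{S2} contains an inequality on $\R^d$ that does not involve $\Omega$, and
it is the source of the exponent $\alpha$.
In Section~\ref{S3} we extend functions on $\Omega$ by zero and solve the impedance
problem.
Theorem~\ref{tA} is proved in Section~\ref{S4} and Theorem~\ref{tC} in
Section~\ref{S5}.
The examples in Section~\ref{S6} give Theorems~\ref{tB} and~\ref{tD}.

Scalars are complex and inner products are linear in the first variable.
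We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of
$L_2(\Omega)$, and add the subscript $\Gamma$ for $L_2(\Gamma)$.
The letter $c$ denotes positive constants that do not depend on $k$ and may change
from line to line.

\section{An $L_1$-inequality for the Helmholtz operator} \label{S2}

Let $P_k = -\Delta - k^2$.
The norm of a compactly supported function $v$ can be written as a quadratic form in
$P_k v$, whose kernel is a fundamental solution of $P_k^2$.

\begin{prop} \label{p21}
For each $\rho \geq 1$ there is a $c > 0$, depending only on $d$ and $\rho$, such that
\[
k^2 \|v\|_2^2 \leq c \, k^\alpha \|P_k v\|_1^2
   + c \, k^{-2} \|P_k v\|_1 \|P_k v\|_\infty
\]
for all $k \geq 1$ and $v \in C_c^\infty(B(0,\rho))$. The norms are taken on $\R^d$.
\end{prop}
\begin{proof}
Let $G(x) = \frac{i}{4} (2\pi |x|)^{1-d/2} H^{(1)}_{d/2-1}(|x|)$ be the outgoing
fundamental solution of $P_1$.
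By the standard asymptotics of Hankel functions, $G \in W^{1,1}_{\rm loc}(\R^d)$ and
$|G(x)| + |\nabla G(x)| \leq c |x|^{(1-d)/2}$ if $|x| \geq 1$.
Since $x \cdot \nabla \delta = -d \, \delta$, one has
\[
P_1 (x \cdot \nabla G) = x \cdot \nabla \delta - 2 \Delta G = (2-d) \delta + 2 G .
\]
Hence $E = \frac12 (x \cdot \nabla G + (d-2) G)$ satisfies $P_1 E = G$.
It is locally integrable and $|E(x)| \leq c |x|^{(3-d)/2}$ if $|x| \geq 1$.

Put $E_k(x) = k^{d-4} E(kx)$. Then $P_k^2 E_k = \delta$ and
\begin{equation} \label{e21}
\int_{|x| < 1/k} |E_k| \leq c \, k^{-4}, \qquad
\sup_{1/k \leq |x| \leq 2\rho} |E_k(x)| \leq c \, k^{\alpha - 2} .
\end{equation}
For the second bound, note that $(k|x|)^{(3-d)/2}$ is at most $(2\rho k)^{1/2}$ if
$d = 2$ and at most $1$ if $d \geq 3$.
Because $v$ has compact support, $v = P_k (E_k * P_k v)$, and we may integrate by
parts to get
\[
\|v\|_2^2 = \int_{\R^d} \int_{\R^d} E_k(x-y) \, (P_k v)(y) \, \overline{(P_k v)(x)}
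\, dy \, dx .
\]
Split the integral at $|x-y| = 1/k$ and apply (\ref{e21}).
\end{proof}

\section{The impedance problem on arbitrary domains} \label{S3}

We use the following facts from \cite[Sections~4 and~5]{AE}.
They are stated there for real functions and carry over by taking real and imaginary
parts.
There is a Borel set $\Gamma_\sigma \subset \Gamma$ such that each $u \in \Hs$ has
exactly one trace vanishing outside $\Gamma_\sigma$. This trace is $\Tr u$.
If $u \in \cD$, then $\Tr u = \one_{\Gamma_\sigma} u|_\Gamma$.
With the norm $(\|\nabla u\|^2 + \|\Tr u\|_\Gamma^2)^{1/2}$ the space $\Hs$ is complete
and embeds compactly into $L_2(\Omega)$. This rests on Maz'ya's inequality.

Since $\Tr u$ is a trace of $u$, for each $u \in \Hs$ there are $u_n \in \cD$ with
\begin{equation} \label{eapp}
u_n \to u \mbox{ in } H^1(\Omega) \quad \mbox{and} \quad
u_n|_\Gamma \to \Tr u \mbox{ in } L_2(\Gamma) .
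\end{equation}
If $\Delta u \in L_2(\Omega)$ and $\psi \in L_2(\Gamma)$, then $\psi$ is called the
{\bf normal derivative} of $u$ provided that
\begin{equation} \label{enor}
(\Delta u, v) + (\nabla u, \nabla v) = (\psi, v|_\Gamma)_\Gamma
\quad \mbox{for all } v \in \cD .
\end{equation}
A solution of (\ref{eimp}) satisfies $P_k u = f$ in $\Omega$ and has the normal
derivative
\begin{equation} \label{epsi}
\psi = \one_{\Gamma_\sigma} g - (\beta - ik) \Tr u .
\end{equation}

No normal vector is assumed to exist. The next lemma takes the place of the divergence
theorem.

\begin{lemma} \label{l31}
If $w \in \cD$ and $j \in \{1,\ldots,d\}$, then
$|\int_\Omega \partial_j w| \leq 2 \int_\Gamma |w| \, d\sigma$.
\end{lemma}
\begin{proof}
Take $j = d$, and for $y \in \R^{d-1}$ let $\Gamma_y$ and $\Omega_y$ be the vertical
sections over $y$.
The projection $(y,z) \mapsto y$ has Lipschitz constant one.
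So \cite[2.10.11]{Fed} and monotone convergence give
\[
\int_{\R^{d-1}} \sum_{z \in \Gamma_y} \theta(y,z) \, dy \leq \int_\Gamma \theta \, d\sigma
\]
for all Borel functions $\theta \geq 0$.
In particular, for almost every $y$ the set $\Omega_y$ is a finite union of intervals
with endpoints in $\Gamma_y$.
For almost every $y$ the function $w(y,\cdot)$ is absolutely continuous on the closure
of each of these intervals.
Therefore
$|\int_{\Omega_y} \partial_d w(y,z) \, dz| \leq 2 \sum_{z \in \Gamma_y} |w(y,z)|$.
Integrate with respect to $y$.
\end{proof}

The passage to the square of $u$ in part (b) below is the device behind Maz'ya's
inequality; compare also \cite{BG}.

\begin{lemma} \label{l32}
Let $u \in \Hs$ and let $U$ be its extension by zero to $\R^d$.
\begin{itemize}
\item[{\rm (a)}]
There are complex measures $\mu_1,\ldots,\mu_d$ on $\Gamma$, each of total variation
at most $2 \|\Tr u\|_{L_1(\Gamma)}$, such that
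$\partial_j U = \one_\Omega \, \partial_j u - \mu_j$.
\item[{\rm (b)}]
For all $h \in \R^d$ one has
\[
\|U(\cdot + h) - U\|_2^2
\leq c \, |h| \, \big( \|u\| \, \|\nabla u\| + \|\Tr u\|_\Gamma^2 \big) ,
\]
where $c$ depends only on $d$.
\item[{\rm (c)}]
If $f = P_k u \in L_2(\Omega)$ and $u$ has a normal derivative $\psi \in L_2(\Gamma)$,
then
\[
P_k U = \one_\Omega f + \psi \, \sigma + \sum_{j=1}^d \partial_j \mu_j
\]
as distributions on $\R^d$.
\end{itemize}
\end{lemma}
\begin{proof}
`(a)'.
Let $\varphi \in C_c^\infty(\R^d)$.
Apply Lemma~\ref{l31} to $u_n \varphi$, with $u_n$ as in (\ref{eapp}), and let
$n \to \infty$. This gives
\[
\Big| \int_\Omega \partial_j (u \varphi) \Big|
\leq 2 \, \|\Tr u\|_{L_1(\Gamma)} \sup_\Gamma |\varphi| .
\]
So $\varphi \mapsto \int_\Omega \partial_j(u\varphi)$ is represented by a measure
$\mu_j$ with the stated properties.

`(b)'.
By (\ref{eapp}) it suffices to prove the estimate for $u \in \cD$, with $u|_\Gamma$ in
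place of $\Tr u$. We may assume that $u$ is real.
Then $u|u| \in \cD$ and $\nabla (u|u|) = 2 |u| \nabla u$.
By (a), each partial derivative of $W = U|U|$ is a measure of total variation at most
$2 \|u\| \, \|\nabla u\| + 2 \|u\|_\Gamma^2$.
Hence
\[
\|W(\cdot + h) - W\|_1 \leq 2 d \, |h| \, \big( \|u\| \, \|\nabla u\| + \|u\|_\Gamma^2 \big) .
\]
It remains to note that $(a-b)^2 \leq 2 \big| a|a| - b|b| \big|$ for all $a,b \in \R$.

`(c)'.
By (\ref{enor}) one has
$-\operatorname{div}(\one_\Omega \nabla u) = -\one_\Omega \Delta u + \psi \, \sigma$.
Combine this with (a).
\end{proof}

\begin{prop} \label{p33}
Let $k > 0$ and let $\ell$ be a continuous antilinear functional on $\Hs$.
Then there is a unique $u \in \Hs$ such that $\fa_k(u,v) = \ell(v)$ for all $v \in \Hs$.
\end{prop}
\begin{proof}
Since
\[
\RRe \big( (1+i) (\fa_k(u,u) + k^2 \|u\|^2) \big)
= \|\nabla u\|^2 + (\beta + k) \|\Tr u\|_\Gamma^2 ,
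\]
the form $\fa_k$ is a compact perturbation of a coercive form.
By the Fredholm alternative only uniqueness needs a proof.
Let $\ell = 0$.
Then $\IIm \fa_k(u,u) = 0$ gives $\Tr u = 0$, and the normal derivative vanishes by
(\ref{epsi}).
Now Lemma~\ref{l32} shows that $P_k U = 0$ on $\R^d$.
Taking the Fourier transform gives $U = 0$.
\end{proof}

\section{Growth of the solution operator} \label{S4}

The main step is a Rellich type inequality in which no boundary condition is imposed.

\begin{thm} \label{t41}
Suppose that $\Omega \subset B(0,R)$ and $\sigma(\Gamma) \leq S$.
Let $k \geq 1$, and let $u \in \Hs$ satisfy $\Delta u \in L_2(\Omega)$ and have a
normal derivative $\psi \in L_2(\Gamma)$. Then
\[
\|u\|_{1,k}^2 \leq c \, k^\alpha
\big( \|P_k u\|^2 + \|\psi\|_\Gamma^2 + k^2 \|\Tr u\|_\Gamma^2 \big) ,
\]
where $c$ depends only on $d$, $R$ and $S$.
\end{thm}
\begin{proof}
Write $f = P_k u$ and $N = \|f\|^2 + \|\psi\|_\Gamma^2 + k^2 \|\Tr u\|_\Gamma^2$.
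Inserting the sequence (\ref{eapp}) in (\ref{enor}) yields
\begin{equation} \label{e41}
\|\nabla u\|^2 = k^2 \|u\|^2 + (f,u) + (\psi, \Tr u)_\Gamma \leq 2 k^2 \|u\|^2 + N .
\end{equation}
So it is enough to estimate $k^2 \|u\|^2$.

Fix $\eta \in C_c^\infty(B(0,1))$ with $\eta \geq 0$ and $\int \eta = 1$.
For $\varepsilon \in (0,1]$ put $r = \varepsilon / k$, $\eta_r = r^{-d} \eta(\cdot / r)$
and $v = \eta_r * U$, where $U$ is the extension of $u$ by zero.
By Lemma~\ref{l32}(b) and (\ref{e41}),
\[
k^2 \|U - v\|_2^2
\leq c \, \varepsilon \big( k \|u\| \, \|\nabla u\| + k \|\Tr u\|_\Gamma^2 \big)
\leq c_1 \varepsilon \, ( k^2 \|u\|^2 + N ) ,
\]
where $c_1$ depends only on $d$.
Fix $\varepsilon$ such that $c_1 \varepsilon \leq \frac14$.
Since $\|u\|^2 \leq 2 \|v\|_2^2 + 2 \|U-v\|_2^2$, it follows that
\begin{equation} \label{e42}
k^2 \|u\|^2 \leq 4 k^2 \|v\|_2^2 + N .
\end{equation}

Next, $v \in C_c^\infty(B(0,R+1))$, and Lemma~\ref{l32}(c) gives
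\[
P_k v = \eta_r * (\one_\Omega f + \psi \, \sigma) + \sum_{j=1}^d (\partial_j \eta_r) * \mu_j .
\]
Let $m = \|f\|_{L_1(\Omega)} + \|\psi\|_{L_1(\Gamma)} + k \|\Tr u\|_{L_1(\Gamma)}$.
Then $\|P_k v\|_1 \leq c \, m$ and $\|P_k v\|_\infty \leq c \, k^d m$ by
Lemma~\ref{l32}(a).
The Cauchy--Schwarz inequality gives $m^2 \leq (|\Omega| + 2S) N$.
Hence Proposition~\ref{p21} implies that
\[
k^2 \|v\|_2^2 \leq c \, (k^\alpha + k^{d-2}) \, m^2 \leq c \, k^\alpha N .
\]
Together with (\ref{e41}) and (\ref{e42}) this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tA}]
Existence and uniqueness follow from Proposition~\ref{p33}.
Take $v = u$ in (\ref{eweak}). The imaginary part gives
\begin{equation} \label{e43}
k \|\Tr u\|_\Gamma^2 \leq \|f\| \, \|u\| + \|g\|_\Gamma \|\Tr u\|_\Gamma .
\end{equation}
So $k^2 \|\Tr u\|_\Gamma^2 \leq 2 \|f\| \, \|u\|_{1,k} + \|g\|_\Gamma^2$.
By (\ref{epsi}) the same bound holds for $\|\psi\|_\Gamma^2$, up to a factor that
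depends only on $\beta$.
Theorem~\ref{t41} therefore yields
\[
\|u\|_{1,k}^2 \leq c \, k^\alpha
\big( \|f\|^2 + \|g\|_\Gamma^2 + \|f\| \, \|u\|_{1,k} \big) .
\]
The last term is absorbed by Young's inequality.
\end{proof}

In the remaining sections we argue by duality and need the adjoint problem.

\begin{lemma} \label{l42}
Let $k > 0$ and $v \in \Hs$. Then there is a $w \in \Hs$ such that
\[
\fa_k(v,w) = \|v\|^2, \qquad \|w\|_{1,k} \leq C(k) \|v\|, \qquad
k^2 \|\Tr w\|_\Gamma^2 \leq C(k) \|v\|^2 .
\]
\end{lemma}
\begin{proof}
Let $\overline w$ be the solution of (\ref{eimp}) with $f = \overline v$ and $g = 0$.
Then
\[
\fa_k(v,w) = \fa_k(\overline w, \overline v) = \|v\|^2 .
\]
The two estimates follow from the definition of $C(k)$ and from (\ref{e43}).
\end{proof}

\section{Asymptotic behaviour of the wave equation} \label{S5}

Define $\iota \colon \Hs \to L_2(\Omega)^d \oplus L_2(\Gamma)$ by
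$\iota u = (\nabla u, \beta^{1/2} \Tr u)$.
Let $\cG$ be the closure of its range and put $\cH = \cG \oplus L_2(\Omega)$.
We define the operator $A$ in $\cH$ as follows.
A pair $(F,v)$ belongs to $D(A)$ if $v \in \Hs$ and there is a $w \in L_2(\Omega)$ such
that
\begin{equation} \label{e51}
(F, \iota \varphi)_\cG + (\Tr v, \Tr \varphi)_\Gamma = -(w,\varphi)
\quad \mbox{for all } \varphi \in \Hs .
\end{equation}
Such a $w$ is unique, and we set $A(F,v) = (\iota v, w)$.
With $x = (\iota u, \partial_t u)$, the equation $x' = Ax$ is the weak form of
(\ref{ewave}), and $\|x\|_\cH^2$ is the energy.

\begin{prop} \label{p51}
The operator $A$ generates a contraction semigroup $T$ on $\cH$, and
$i\R \setminus \{0\} \subset \rho(A)$.
Moreover, for all $k \geq 1$,
\[
C(k) \leq \|(\pm ik - A)^{-1}\| \leq c \, (1 + C(k)) .
\]
\end{prop}
\begin{proof}
Taking $\varphi = v$ in (\ref{e51}) shows that
$\RRe (A(F,v),(F,v))_\cH = -\|\Tr v\|_\Gamma^2$, so $A$ is dissipative.
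Let $\lambda \neq 0$ and $(p,q) \in \cH$.
Then $(\lambda - A)(F,v) = (p,q)$ if and only if $v \in \Hs$,
$F = \lambda^{-1} (\iota v + p)$ and
\begin{equation} \label{e52}
(\iota v, \iota \varphi)_\cG + \lambda (\Tr v, \Tr \varphi)_\Gamma + \lambda^2 (v,\varphi)
= \lambda (q,\varphi) - (p, \iota \varphi)_\cG
\end{equation}
for all $\varphi \in \Hs$.
For $\lambda = 1$ the left-hand side is coercive.
So $A$ is $m$-dissipative and generates a contraction semigroup.
For $\lambda = -ik$ with $k > 0$ the left-hand side is $\fa_k(v,\varphi)$, and
Proposition~\ref{p33} gives $-ik \in \rho(A)$.
Since $A$ commutes with complex conjugation, $ik \in \rho(A)$ as well, and the two
resolvents have the same norm.

Let $k \geq 1$ and $\lambda = -ik$.
If $p = 0$ and $u$ solves (\ref{eimp}) with data $f = q$ and $g = 0$, then
$(F,v) = (\iota u, -iku)$. This proves the lower bound.
For the upper bound, take for $\varphi$ in (\ref{e52}) the function $w$ of
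Lemma~\ref{l42}. Then
\[
\|v\|^2 \leq k \|q\| \, \|w\| + \|p\|_\cG \|\iota w\|_\cG
\leq c \, (1 + C(k)) \, \|(p,q)\|_\cH \|v\| .
\]
Finally, the real part of (\ref{e52}) with $\varphi = v$ gives
$\|\iota v\|_\cG \leq c \, (k \|v\| + \|(p,q)\|_\cH)$.
Hence $\|F\|_\cG \leq c \, (\|v\| + \|(p,q)\|_\cH)$.
\end{proof}

At frequency zero we use \cite[Theorem~6.1]{AE}.
It states that each function in $\widetilde H^1(\Omega)$ possesses a trace if and only
if
\begin{equation} \label{e53}
\|\Tr u\|_\Gamma \leq c \, \|\nabla u\| \quad \mbox{for all } u \in \cD \mbox{ with }
\int_\Gamma \Tr u \, d\sigma = 0 .
\end{equation}
By the same theorem it is also equivalent that
$\|\Tr u\|_\Gamma \leq c \, \|u\|_{H^1(\Omega)}$ for all $u \in \cD$.

\begin{prop} \label{p52}
The operator $A$ is injective.
It is surjective if and only if Condition~{\rm (iii)} of Theorem~{\rm \ref{tC}} holds.
\end{prop}
\begin{proof}
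If $A(F,v) = 0$, then $\nabla v = 0$, and dissipation gives $\Tr v = 0$.
So $v = 0$. Then (\ref{e51}) shows that $F$ is orthogonal to the range of $\iota$, so
$F = 0$.

If $\beta > 0$, then $\iota$ is an isomorphism from $\Hs$ onto $\cG$.
Given $(p,w) \in \cH$, take $v = \iota^{-1} p$ and solve (\ref{e51}) for $F$ by the
Riesz representation theorem. Hence $A$ is surjective.

Now let $\beta = 0$.
The kernel of $\iota$ consists of the constants, and the closed subspace
$\{ u \in \Hs : \int_\Gamma \Tr u \, d\sigma = 0 \}$ is a complement of it.
By (\ref{eapp}) and the open mapping theorem, $\iota$ has closed range if and only if
(\ref{e53}) holds.
If $A$ is surjective, then the range of $\iota$ is $\cG$.
Conversely, suppose that the range is $\cG$ and let $(p,w) \in \cH$.
Choose $v$ with $\iota v = p$, and add a constant to it so that
$(\Tr v, \Tr \one)_\Gamma + (w,\one) = 0$.
The functional $\varphi \mapsto (\Tr v, \Tr \varphi)_\Gamma + (w,\varphi)$ vanishes on
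$\ker \iota$, so it factors continuously through $\iota$.
Thus (\ref{e51}) has a solution $F$.
\end{proof}

We recall the theorem of Borichev and Tomilov \cite[Theorem~2.4]{BT}.
Let $A$ generate a bounded $C_0$-semigroup $T$ on a Hilbert space, let
$i\R \subset \rho(A)$ and let $a > 0$. Then
\begin{equation} \label{eBT}
\|(ik - A)^{-1}\| = O(|k|^a) \mbox{ as } |k| \to \infty
\quad \Longleftrightarrow \quad
\|T_t A^{-1}\| = O(t^{-1/a}) \mbox{ as } t \to \infty .
\end{equation}
Here $A^{-1}$ may be replaced by $(I-A)^{-1}$.

\medskip

\begin{proof}[Proof of Theorem~\ref{tC}]
By Propositions~\ref{p51} and~\ref{p52}, the spectrum of $A$ meets $i\R$ at most in
$0$, and $0$ is not an eigenvalue.
So $T_t \to 0$ strongly by the theorem of Arendt--Batty and Lyubich--V\~u
\cite{AB} \cite{LV}.

`(iii)$\Rightarrow$(ii)'.
One has $i\R \subset \rho(A)$.
Apply Theorem~\ref{tA}, Proposition~\ref{p51} and (\ref{eBT}).

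`(ii)$\Rightarrow$(i)' is clear.

`(i)$\Rightarrow$(iii)'.
If (iii) fails, then $0$ is a boundary point of the spectrum of $A$.
So there are unit vectors $x_n \in D(A)$ with $A x_n \to 0$.
Then $\|T_t x_n\| \to 1$ and $\|(I-A) x_n\| \to 1$ for each $t > 0$.
Hence $\|T_t (I-A)^{-1}\| \geq 1$ for all $t > 0$.
\end{proof}

\section{Examples} \label{S6}

We construct two kinds of domains.
In the first a beam travels between two small mirrors, which gives the exponent
$\frac{d-1}{2}$ if $d \leq 3$.
In the second a wave is held in a room of the size of one wavelength, which gives the
exponent $d-2$.
Both constructions rely on the next two lemmas.

\begin{lemma} \label{l61}
Let $u \in \Hs \setminus \{0\}$ and $k, \kappa_1, \kappa_2 > 0$. Suppose that
\[
|\fa_k(u,\varphi)| \leq \|u\| \,
\big( \kappa_1 \|\varphi\|_{1,k} + \kappa_2 \, k \, \|\varphi\|_\Gamma \big)
\]
for all $\varphi \in \cD$.
Then $C(k) \geq \min \big( (2\kappa_1)^{-1}, (2\kappa_2)^{-2} \big)$.
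\end{lemma}
\begin{proof}
By (\ref{eapp}) the hypothesis extends to all $\varphi \in \Hs$, with
$\|\Tr \varphi\|_\Gamma$ on the right.
Lemma~\ref{l42} then gives $1 \leq \kappa_1 C(k) + \kappa_2 C(k)^{1/2}$.
\end{proof}

Put $n = d-1$ and write points as $(y,z) \in \R^n \times \R$.

\begin{lemma} \label{l62}
Let $Y \subset \R^n$ be bounded and open, and let $m,h \colon Y \to \R$ be Lipschitz
functions with $m \leq h \leq m + \eta$.
Suppose that the graph of $h$ lies in $\Gamma$, and that $(y,z) \in \Omega$ whenever
$y \in Y$ and $m(y) < z < h(y)$.
Put $J = (1 + |\nabla h|^2)^{1/2}$. Then
\[
\int_Y |\psi(y) \, \varphi(y,m(y))| \, dy
\leq \eta^{1/2} \|\psi\|_{L_2(Y)} \|\nabla \varphi\|
  + \Big( \int_Y \frac{|\psi|^2}{J} \Big)^{1/2} \|\varphi\|_\Gamma
\]
for all $\psi \in L_2(Y)$ and $\varphi \in \cD$.
\end{lemma}
\begin{proof}
For almost every $y \in Y$,
\begin{equation} \label{e61}
|\varphi(y,m(y)) - \varphi(y,h(y))|^2
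\leq (h(y) - m(y)) \int_{m(y)}^{h(y)} |\partial_z \varphi(y,z)|^2 \, dz .
\end{equation}
Moreover, $\int_Y |\varphi(y,h(y))|^2 J(y) \, dy \leq \|\varphi\|_\Gamma^2$ by the area
formula. Now use the Cauchy--Schwarz inequality.
\end{proof}

The folds will be made with the function $\zeta(s) = \operatorname{dist}(s,\Z)$, which
satisfies $0 \leq \zeta \leq \frac12$ and $|\zeta'| = 1$ almost everywhere.
In the examples the constants $c$ depend only on $d$, unless we say otherwise.

\begin{exam} \label{x63}
Let $d \in \{2,3\}$.
Fix $\chi \in C_c^\infty(B(0,1))$ on $\R^n$ with $0 \leq \chi \leq 1$ and $\chi = 1$ on
$B(0,\frac12)$, and write $\chi_r = \chi(\cdot / r)$.

\smallskip
\noindent
{\bf Step 1. A beam.}
Let $k$ be large with $k - n\pi/8 \in \pi \N$.
Put $r = k^{-1/4}$ and $\gamma(y) = e^{-k|y|^2/4}$.
We use the classical Gaussian beam $e^{ikz} b$, where
\[
b(y,z) = (1+iz)^{-n/2} \exp \Big( - \frac{k |y|^2}{2(1+iz)} \Big) .
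\]
One checks that $2ik \, \partial_z b + \Delta_y b = 0$, so
$P_k(e^{ikz} b) = -e^{ikz} \partial_z^2 b$.
If $|z| \leq 1$, then
\begin{equation} \label{e62}
|\nabla_y b| \leq k |y| \, \gamma, \qquad
|\partial_z^l b| \leq c \, (1 + k|y|^2)^l \, \gamma \quad (l = 0,1,2) .
\end{equation}
Further $e^{ikz} b = |b| \, e^{i\Theta}$, where
\[
\Theta(y,z) = kz + \frac{k |y|^2 z}{2(1+z^2)} - \frac n2 \arctan z .
\]
The phase $\Theta$ is odd in $z$.
It satisfies $\Theta(0,1) \in \pi\N$ and $\Theta(y,1) - \Theta(0,1) = k|y|^2/4$.
Also $k/2 \leq \partial_z \Theta \leq 2k$ if $|y| \leq \frac12$ and $|z| \leq 1$.
So the equation $\Theta(y,m(y)) = \Theta(0,1)$ defines a smooth function $m$ on
$B(0,\frac12)$ with
\[
1 - \tfrac12 |y|^2 \leq m(y) \leq 1, \qquad |\nabla m(y)| \leq |y| .
\]
Let $Q = \{ (y,z) : |y| < r, \ |z| < m(y) \}$.
Define $u = \chi_r \, |b| \sin \Theta$ on $Q$ and $u = 0$ elsewhere.
Then $u$ is Lipschitz continuous on $\R^d$.

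On the support of $\nabla \chi_r$ one has $(k|y|^2)^2 \geq k/16$.
Hence (\ref{e62}) gives $|P_k u| \leq c \, (1+k|y|^2)^2 \gamma$ and
$|\nabla u| \leq c \, k \gamma$ on $Q$.
Integrating over $|y| \leq k^{-1/2}$ and $|z| \leq \frac12$ gives a lower bound for
$u$. We obtain
\begin{equation} \label{e63}
\|P_k u\|_{L_2(Q)}^2 \leq c \, k^{-n/2}, \qquad k^{-n/2} \leq c \, \|u\|_{L_2(Q)}^2 .
\end{equation}
By Green's formula on the Lipschitz domain $Q$,
\begin{equation} \label{e64}
\int_Q \big( \nabla u \cdot \nabla \overline\varphi - k^2 u \overline\varphi \big)
= \int_Q (P_k u) \overline\varphi
  + \sum_\pm \int_{|y| < r} \psi_\pm(y) \, \overline{\varphi(y,\pm m(y))} \, dy
\end{equation}
for all $\varphi \in H^1(Q) \cap C(\overline Q)$, with $|\psi_\pm| \leq c \, k \gamma$.

\smallskip
\noindent
{\bf Step 2. A folded mirror.}
For $\varepsilon \in (0,1]$ put $\delta = e^{-k}$ and
\[
\theta = \varepsilon \, k^{n/2} \gamma \, \chi_{2r}, \qquad
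p = \chi_{2r} \, (m-1), \qquad
q(y) = \delta \, \theta(y) \, \zeta(y_1/\delta) .
\]
These functions are supported in $B(0,2r)$, and $1 + p = m$ on $B(0,r)$.
If $k$ is larger than a constant depending only on $d$, then
\[
|p| \leq \tfrac12, \qquad |\nabla p| \leq 1, \qquad \delta |\nabla \theta| \leq 1,
\qquad 0 \leq q \leq k e^{-k} \leq k^{-4} .
\]
So $\nabla(p+q)$ differs from $\pm \theta e_1$ by a vector of length at most $2$.
Therefore the function $J = (1 + |\nabla(p+q)|^2)^{1/2}$ satisfies
\begin{equation} \label{e65}
\theta/3 \leq J \leq 3 + \theta, \qquad \mbox{and also} \quad
\int_{\R^n} \theta \leq c \, \varepsilon .
\end{equation}

\smallskip
\noindent
{\bf Step 3. The domain.}
Let $\varepsilon_j \in (0,2^{-j}]$ for $j \geq 1$.
Let $k_j$ be wavenumbers as above, so large that $2 k_j^{-1/4} \leq 2^{-j-2}$.
Denote by $p_j$, $q_j$, $\theta_j$, $u_j$ the corresponding functions, translated in
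$y$ by $2^{-j} e_1$.
Their supports are disjoint for different $j$. Define
\[
h = 1 + \sum_j (p_j + q_j), \qquad
\Omega = \{ (y,z) : |y| < 1, \ |z| < h(y) \} .
\]
The function $h$ is continuous, and it is locally Lipschitz away from $y = 0$.
By (\ref{e65}) one has $\sigma(\Gamma) \leq c \, (1 + \sum_j \varepsilon_j) < \infty$.

The function $\sum_j p_j$ is Lipschitz.
Each $q_j$ is bounded by $k_j e^{-k_j}$ and has Lipschitz constant at most $k_j + 1$.
So for every $\tau \in (0,1)$ the $C^{0,\tau}$-seminorms of the $q_j$ are bounded in
$j$. Since the supports are disjoint, $h \in C^{0,\tau}$.
Thus $\Gamma$ has the regularity stated in Theorem~\ref{tB}.
For $d = 2$ it is a rectifiable Jordan curve.

\smallskip
\noindent
{\bf Step 4. The lower bound.}
Fix $j$ and drop this index.
Then $Q \subset \Omega$, the function $u$ belongs to $\cD$ and it vanishes on $\Gamma$.
So $\fa_k(u,\varphi)$ is given by (\ref{e64}) for all $\varphi \in \cD$.
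By (\ref{e63}) the volume term is at most $c \, k^{-1} \|u\| \, \|\varphi\|_{1,k}$.

To the two other terms we apply Lemma~\ref{l62} with $\eta = k^{-4}$, after a
reflection for the lower mirror.
By (\ref{e63}) and (\ref{e65}),
\[
\|\psi_\pm\|_2^2 \leq c \, k^2 \|u\|^2, \qquad
\int_{|y| < r} \frac{|\psi_\pm|^2}{J}
\leq \frac{c \, k^2}{\varepsilon \, k^{n/2}} \int_{\R^n} \gamma
\leq \frac{c \, k^2}{\varepsilon \, k^{n/2}} \, \|u\|^2 .
\]
Hence Lemma~\ref{l61} applies with $\kappa_1 = c/k$ and
$\kappa_2^2 = c/(\varepsilon k^{n/2})$.
Since $n/2 = \alpha \leq 1$, we conclude that
\begin{equation} \label{e66}
C(k_j) \geq c^{-1} \varepsilon_j \, k_j^\alpha
\end{equation}
for all $j$ and all $\beta \geq 0$.
\end{exam}

\begin{exam} \label{x64}
Let $d \geq 3$ and $\varepsilon_j = 2^{-j}$.
Choose $k_j$ so large that $l_j = \pi \sqrt d / k_j \leq 2^{-j-3}$, and put
$\theta_j = \varepsilon_j k_j^{d-1}$. Consider the cubes
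\[
Q_j = (2^{-j},0,\ldots,0,l_j) + (0,l_j)^d .
\]
To each open face of $Q_j$ we attach a folded layer.
In Cartesian coordinates $(y,z)$ in which the face is $(0,l_j)^n \times \{0\}$ and $z$
points outwards, the layer is
\[
\{ (y,z) : y \in (0,l_j)^n, \ 0 \leq z < \delta_j \theta_j (1 + \zeta(y_1/\delta_j)) \} .
\]
Here $\delta_j > 0$ is such that $\eta_j = 2 \delta_j \theta_j \leq l_j/2$.
Let $Q_j'$ be the union of $Q_j$ and its $2d$ layers.
Let $Z_j$ be the open vertical cylinder of radius $\rho_j \leq l_j/4$ whose axis runs
from height $-l_j$ up to the centre of $Q_j$. Define
\[
\Omega = \big( (-1,1)^n \times (-1,0) \big) \cup \bigcup_j (Q_j' \cup Z_j) .
\]
This set is bounded, open and connected.
The sets $Q_j' \cup Z_j$ have disjoint closures and accumulate only at the origin. So
\[
\sigma(\Gamma) \leq c + c \sum_j l_j^n (1 + \theta_j)
\leq c + c \sum_j (l_j^n + \varepsilon_j) < \infty .
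\]

Fix $j$ and drop this index.
Let $u$ be the first Dirichlet eigenfunction of $Q$, normalized as a product of sines
and extended by zero.
Its eigenvalue is $k^2$ and $\|u\|^2 = (l/2)^d$.
Its normal derivative $\psi$ on $\partial Q$ satisfies $|\psi| \leq k$.
Since $u$ vanishes on $\Gamma$, one has
$\fa_k(u,\varphi) = \int_{\partial Q} \psi \, \overline\varphi$ for all
$\varphi \in \cD$.

Let $O$ be the closed disc of radius $\rho$ in which $\overline Z$ meets the bottom
face of $Q$.
By the trace inequality on $Q$, the integral over $O$ is at most
$c \, k \, \rho^{n/2} l^{1/2} \|\varphi\|_{1,k}$.
On the other faces, and on the bottom face outside $O$, Lemma~\ref{l62} applies with
$m = 0$ and $J \geq \theta$. Therefore
\[
|\fa_k(u,\varphi)|
\leq c \, k \, \big( \rho^{n/2} l^{1/2} + \eta^{1/2} l^{n/2} \big) \|\varphi\|_{1,k}
  + c \, k \, (l^n / \theta)^{1/2} \|\varphi\|_\Gamma .
\]
We are still free to choose $\rho$ and $\delta$.
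Take them so small that the first term is at most
$k^{-\alpha} \|u\| \, \|\varphi\|_{1,k}$.
Then Lemma~\ref{l61} applies with $\kappa_1 = k^{-\alpha}$ and
\[
\kappa_2^2 = \frac{c}{\theta l} \leq \frac{c}{\varepsilon k^{d-2}} .
\]
Hence (\ref{e66}) holds for this domain as well.
\end{exam}

\begin{proof}[Proof of Theorem~\ref{tB}]
Use Example~\ref{x63} if $d \leq 3$ and Example~\ref{x64} if $d \geq 4$.
Take $\varepsilon_j = 2^{-j}$, and choose $k_j$ so large that in addition
$\omega(k_j) \leq 4^{-j}$.
Then (\ref{e66}) gives $C(k_j) \geq c^{-1} 2^j \omega(k_j) k_j^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tD}]
By Proposition~\ref{p51} and (\ref{eBT}), it suffices to find a domain for which
Condition~(iii) of Theorem~\ref{tC} holds and $C(k)$ is not $O(k^{1/s})$.
If $\beta > 0$, apply Theorem~\ref{tB} with $\omega(k) = k^{1/s - \alpha}$.

Let $\beta = 0$ and $d = 2$.
Choose $a \in (1,\infty)$ with $\frac12 - \frac{1}{2a} > \frac1s$.
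In Example~\ref{x63} take $k_j \geq 2^{j^2}$ and $\varepsilon_j = 2^{-j} k_j^{-1/(2a)}$.
By (\ref{e66}), $C(k)$ is not $O(k^{1/s})$.

It remains to verify (iii).
Put $h_0 = 1 + \sum_j p_j$.
Then $\Omega_0 = \{ (y,z) : |y| < 1, \ |z| < h_0(y) \}$ is a Lipschitz domain contained
in $\Omega$.
Let $J = (1 + |h'|^2)^{1/2}$ and let $a'$ be the dual exponent of $a$.
Since $\|\theta_j\|_{a'} \leq c \, \varepsilon_j k_j^{1/(2a)} = c \, 2^{-j}$, it follows
from (\ref{e65}) that $J \in L_{a'}(-1,1)$.
The function $(h - h_0) J$ is bounded.
So (\ref{e61}) and H\"older's inequality give
\[
\int_{-1}^1 |\varphi(y,h(y))|^2 J(y) \, dy
\leq c \, \|\nabla \varphi\|^2 + 2 \, \|J\|_{a'} \, \|\varphi\|_{L_{2a}(\partial\Omega_0)}^2
\]
for all $\varphi \in \cD$, and the same holds on the lower graph.
The rest of $\Gamma$ lies in $\partial\Omega_0$.
In the plane the trace maps $H^1(\Omega_0)$ continuously into
$L_{2a}(\partial\Omega_0)$.
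Hence $\|\varphi\|_\Gamma$ is at most a constant, depending on $\Omega$, times
$\|\varphi\|_{H^1(\Omega)}$.
By the criterion recalled after (\ref{e53}), this is Condition~(iii).
\end{proof}

For $\beta = 0$ and $d \geq 3$ we do not know whether the rate in Theorem~\ref{tC} is
optimal among the domains that satisfy Condition~(iii).

\end{document}
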